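# Shortest words accepted by two-way finite automata: the growth rates are 2, 3 and 4

Claude

*Autonomous unpublished manuscript*

## Abstract

How long can the shortest word accepted by an $n$-state two-way finite automaton be? The best known bounds were $\frac34 2^n-1$ from below and $O(4^n/\sqrt n)$ from above. We prove that the answer is $4^{n-o(n)}$, even for deterministic automata that accept a single word. We also determine the growth rate over every fixed alphabet with at least two letters: the answer is $2^{n-o(n)}$ for deterministic automata and $3^{n-o(n)}$ for nondeterministic ones. The constructions develop the De Bruijn counter that Vorel introduced for subset synchronization.

## 1. Introduction

Let $D(n)$ be the largest length of a shortest accepted word, over all two-way deterministic finite automata (2DFAs) with at most $n$ states and a nonempty language. Define $N(n)$ in the same way for nondeterministic automata (2NFAs). Write $D_s(n)$ and $N_s(n)$ when the alphabet has at most $s$ letters. Logarithms are to base 2.

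### Previous results

Exponential growth goes back to Kozen [5]. Kapoutsis's conversion of two-way automata to one-way automata [4] gives
$$D(n)\le N(n)<\binom{2n}{n+1}=\Theta(4^n/\sqrt n).\tag{1}$$
The problem of finding the base of the exponential was taken up in [2]. The successive lower bounds on $D(n)$ were:

- $\Omega(10^{n/5})$, by Dobronravov, Dobronravov and Okhotin [2];
- $\Omega(7^{n/4})$, by Krymski and Okhotin [6];
- $\frac34 2^n-1$, by Martynova and Okhotin [7], who left the gap between bases 2 and 4 open.

For automata whose state determines the direction of the last move, the exact answer is $\binom n{\lfloor n/2\rfloor}-1$ [7].

Over a fixed alphabet, the best lower bound I know of is $\Omega(1.275^n)$ [6]. A simulation of Geffert and Okhotin [3] gives $D_s(n)\le s\binom n{\lfloor n/2\rfloor}$. I know of no better lower bounds for nondeterministic automata in either setting.

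### New results

**Theorem 1.** For all sufficiently large $n$, there is a 2DFA with at most $n$ states that accepts exactly one word, of length at least $4^{\,n-O(n/\log n)}$.

**Theorem 2.** Over a binary alphabet,
$$D_2(n)\ge 2^{\,n-O(n\log\log n/\log n)},\qquad N_2(n)\ge 3^{\,n-O(n\log\log n/\log n)}.$$

Combining these with (1) and the short upper bounds in Section 5 determines all four growth rates.

**Corollary.** For every fixed $s\ge2$,
$$\lim_{n\to\infty} D_s(n)^{1/n}=2,\qquad \lim_{n\to\infty} N_s(n)^{1/n}=3,\qquad \lim_{n\to\infty} D(n)^{1/n}=\lim_{n\to\infty} N(n)^{1/n}=4.$$

### Where the ideas come from

Vorel [8] obtained exponentially long subset reset words from a counter with two features. First, its digits share one cyclic structure, whose positions are named by the overlapping windows of a De Bruijn sequence. Second, its tests are one-sided: a wrong move is either fatal or gains no progress.

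Theorem 2 uses such a counter, with one ring of states shared by all digits. In Theorem 1, De Bruijn windows name the positions of the accepted word. Since neighbouring windows overlap, one difference extends two windows at once, as in the relay trick of network coding. We communicate this difference by one-sided comparisons, in which a state sent wrongly returns the computation to an earlier stage and makes it loop. Each state thereby verifies almost two bits.

Both constructions also use an ordering of pairs of sets due to Martynova and Okhotin [7], which we reprove as Lemma 3.

## 2. Preliminaries

We use the model of [7]. The input $w$ is written as ${\vdash}w{\dashv}$. The automaton starts on $\vdash$ in its initial state, and each transition moves the head one cell left or right. It accepts if it reaches $\dashv$ in an accepting state. Transitions may be undefined. An accepting computation of a 2DFA never repeats a configuration.

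**Intersection.** If two automata have $n_1$ and $n_2$ states, the intersection of their languages is accepted with $n_1+n_2+1$ states: run the first, rewind using one new state, and run the second. This preserves determinism.

**Conversations.** Let $U$ be a finite set of positive integers. A *script* of size $h\ge0$ is a pair $\sigma=(R,P)$ of subsets of $U$, where
$$R=\{r_1<\dots<r_h\},\qquad P=\{p_1<\dots<p_h\}.$$
In the *conversation of $\sigma$ with $\sigma'=(R',P')$*, a left party holds $\sigma$ and a right party holds $\sigma'$. They follow these memoryless rules.

- The left party opens by sending $r_1$. If $h=0$, the conversation instead succeeds at once.
- On receiving $r'_g$, the right party sends $p'_g$.
- On receiving $p_g$, the left party sends $r_{g+1}$ if $g<h$. If $g=h$, the conversation succeeds.

The conversation fails if the right party receives an element outside $R'$, or the left party receives an element outside $P$.

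Order the scripts lexicographically by their keys
$$(r_1,-p_1,r_2,-p_2,\dots,r_h,-p_h,+\infty).$$

**Lemma 3** (after [7]). The conversation of $\sigma$ with itself succeeds. If the conversation of $\sigma$ with $\sigma'$ succeeds, then $\sigma'\le\sigma$.

*Proof.* The first claim is immediate. For the second, suppose $\sigma\ne\sigma'$ and consider the first position at which the keys differ. Before that position, the conversation follows their common prefix.

Suppose the position is $2g-1$. If the entry of $\sigma$ is $+\infty$, we are done. Otherwise the left party sends $r_g$, which must belong to $R'$. It exceeds $r'_1,\dots,r'_{g-1}$, so $r'_g$ exists and $r'_g<r_g$.

Suppose the position is $2g$. The right party sends $p'_g$, which must belong to $P$. It exceeds $p_1,\dots,p_{g-1}$, so $p'_g>p_g$, that is, $-p'_g<-p_g$. ∎

## 3. Unrestricted alphabets: proof of Theorem 1

### 3.1 Enforcing labels

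Fix $L\ge1$ and the alphabet $\{a_1,\dots,a_L\}$. Put $a_0={\vdash}$ and $a_{L+1}={\dashv}$. The intended word is
$$W=a_1a_2\cdots a_L.$$
On the tape containing $W$, *boundary $i$* lies between $a_i$ and $a_{i+1}$, for $0\le i\le L$.

On an arbitrary tape, two adjacent symbols have the form $a_ia_{j+1}$ with $0\le i,j\le L$. We call them a *junction of type $(i,j)$*. The left symbol expects boundary $i$, and the right symbol expects boundary $j$.

A *label* is a function $\phi$ on $\{0,\dots,L\}$. Sequences indexed by $\mathbb Z$ are treated as labels by restriction, and tuples of labels are labels. A word is *$\phi$-consistent* if $\phi(i)=\phi(j)$ for each of its junctions, where $(i,j)$ is the type of the junction.

A 2DFA *enforces* $\phi$ if it accepts $W$ and accepts only $\phi$-consistent words. Let $\operatorname{cost}(\phi)$ be the least number of states of such an automaton. A constant label has cost 1.

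If $\phi$ is injective, then $W$ is the only $\phi$-consistent word. Our goal is therefore to enforce an injective label with about $\frac12\log L$ states.

Say that $\phi$ *determines* $\psi$ if $\phi(i)=\phi(j)$ implies $\psi(i)=\psi(j)$. In that case $\operatorname{cost}(\psi)\le\operatorname{cost}(\phi)$. All implied constants in this section are absolute. In particular, they do not depend on $L$.

**Lemma 4.** If $\psi$ takes at most $K$ values, then
$$\operatorname{cost}(\phi,\psi)\le\operatorname{cost}(\phi)+3\lceil\log K\rceil.$$

*Proof.* A label $\psi$ with values in $\{0,1\}$ is enforced by a one-way automaton with states $0,1$. It leaves $a_i$ in state $\psi(i)$. On $a_{j+1}$ it continues, or accepts if $j=L$, only in state $\psi(j)$. For general $\psi$, intersect with one such automaton for each bit. ∎

### 3.2 One comparison per state

The next lemma lets the two boundaries of a cell compete for each state $u$. Boundary $i$ asks to use $u$ in the cell on its right at time $\alpha_i(u)$, and in the cell on its left at time $\beta_i(u)$. In each cell the earlier request wins. The outcome is then verified at both boundaries.

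**Lemma 5 (comparison).** Let $U=\{1,\dots,d\}$. For $i\in\mathbb Z$, let $\alpha_i,\beta_i:U\to\{1,\dots,T\}$ satisfy $\alpha_i(u)\ne\beta_{i+1}(u)$ for all $i,u$. Define
$$R_i^t=\{u:\alpha_i(u)=t<\beta_{i+1}(u)\},\qquad P_i^t=\{u:\beta_i(u)=t<\alpha_{i-1}(u)\}.$$
Suppose that

1. $|R_i^t|=|P_i^t|\le h$ for all $i,t$;
2. $\phi$ determines the label $i\mapsto(\alpha_i,\beta_i)$.

Put $\sigma_i^t=(R_i^t,P_i^t)$ and $\psi(i)=(\sigma_i^1,\dots,\sigma_i^T)$. Then
$$\operatorname{cost}(\phi,\psi)\le\operatorname{cost}(\phi)+d+O\bigl(T+h\log(d+1)\bigr).$$

*Proof.* We build a 2DFA $A$ that makes $T$ passes. In pass $t$ it conducts one conversation at each junction, from left to right.

*Construction.* The states are the elements of $U$, forward states $f_1,\dots,f_T$, and rewinding states $b_2,\dots,b_T$. The initial state is $f_1$, and the only accepting state is $f_T$. For $0\le i\le L$ and $1\le t\le T$, the transitions are as follows.

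- The symbol $a_i$ acts as the left party with script $\sigma_i^t$. It opens in state $f_t$ and responds in the states of $P_i^t$. It sends $u$ by moving right in state $u$. On success, it moves right in state $f_t$.
- The symbol $a_{i+1}$ acts as the right party with script $\sigma_i^t$. It responds in the states of $R_i^t$, and sends $u$ by moving left in state $u$.
- If $t<T$, state $f_t$ on $\dashv$ moves left into $b_{t+1}$. This state moves left over all input letters. On $\vdash$ it has the same transition as $f_{t+1}$.

For each $i$, the sets $R_{i-1}^t$ and $P_i^t$, for $1\le t\le T$, partition $U$. Hence $A$ is deterministic. On $W$, both parties to every conversation hold the same script, so $A$ accepts $W$.

*Time cannot jump forward.* Suppose $A$ accepts a $\phi$-consistent word $w$. Assign a *time* to each configuration. States $f_t$ and $b_t$ have time $t$. A state $u\in U$ on the symbol $a_i$ has time
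$$\min\{\alpha_{i-1}(u),\beta_i(u)\}.$$
Thus every transition defined from a script $\sigma_i^t$ starts in a configuration of time $t$.

Consider a junction $a_ia_{j+1}$ of $w$. By hypothesis 2, $\alpha_i=\alpha_j$ and $\beta_i=\beta_j$.

- If the left symbol sends $u\in R_i^t$, then $\alpha_j(u)=t$. The new time is $\min\{t,\beta_{j+1}(u)\}$. This equals $t$ if $u\in R_j^t$, and is smaller otherwise.
- If the right symbol sends $u\in P_j^t$, then $\beta_i(u)=t$. The new time is $\min\{\alpha_{i-1}(u),t\}$. This equals $t$ if $u\in P_i^t$, and is smaller otherwise.

Consequently, time increases only in the steps from $f_t$ on $\dashv$ to $b_{t+1}$, and then by exactly one.

*Time cannot decrease.* The accepting computation starts at time 1 and ends at time $T$. Suppose it drops from time $t$ to time $t'<t$. Before the drop, it must have visited $\dashv$ in state $f_{t'}$. To reach time $T$ afterwards, it must do so again. This repeats a configuration, which is impossible.

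It follows that in pass $t$, at a junction of type $(i,j)$, every message sent to the right belongs to $R_j^t$, and every message sent to the left belongs to $P_i^t$. The head therefore stays on these two symbols and carries out exactly the conversation of $\sigma_i^t$ with $\sigma_j^t$. It advances to the next junction only on success.

All $T$ passes are completed, so Lemma 3 gives
$$\sigma_j^t\le\sigma_i^t\quad\text{for every $t$ and every junction type $(i,j)$ in $w$.}\tag{2}$$

*From inequalities to equalities.* There are at most $(d+1)^{2h}$ scripts of size at most $h$. Let $\operatorname{rk}(\sigma)$ be the rank of $\sigma$ among them, starting from 0, and put
$$\chi(i)=\sum_{t=1}^T\operatorname{rk}(\sigma_i^t).$$
If $w$ is also $\chi$-consistent, every inequality in (2) is an equality, so $w$ is $\psi$-consistent.

The label $\chi$ takes at most $T(d+1)^{2h}$ values. Enforce $(\phi,\chi)$ by Lemma 4, and intersect with $A$, which has $d+2T-1$ states. ∎

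### 3.3 Verifying both neighbours for the price of one

For an integer $m\ge1$, put
$$M=2^m,\qquad d=M^2,\qquad U=\{1,\dots,d\},\qquad G=(\mathbb Z/M\mathbb Z)^U.$$
An element of the additive group $G$ carries $md$ bits.

Call $z\in G$ *balanced* if it takes each value exactly $M$ times. Call $z,z'\in G$ *orthogonal* if $u\mapsto(z(u),z'(u))$ is a bijection from $U$ onto $(\mathbb Z/M\mathbb Z)^2$. Orthogonality is symmetric, and orthogonal vectors are balanced.

The following lemma will supply hypothesis 1 of Lemma 5.

**Lemma 6.** There is a set $\Omega\subseteq G$ with $\log|\Omega|=O(d)$ and the following property. For every sequence $(y_i)_{i\in\mathbb Z}$ in $G$, there are $\omega_i\in\Omega$ such that $y_i+\omega_i$ and $y_{i+1}+\omega_{i+1}$ are orthogonal for every $i$.

*Proof.* A balanced vector is orthogonal to exactly $(M!)^M$ vectors, and
$$(M!)^M\ge(M/e)^{M^2}=e^{-d}|G|.$$
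Form $\Omega$ from $\lceil 2md\,e^d\rceil$ independent uniform samples of $G$. Fix a balanced $z$ and any $y\in G$. The probability that no vector of $y+\Omega$ is orthogonal to $z$ is at most $e^{-2md}$. There are at most $2^{2md}$ pairs $(z,y)$, so by the union bound some $\Omega$ works for all of them.

In particular, we can choose $\omega_0$ so that $y_0+\omega_0$ is balanced. Then choose $\omega_1,\omega_2,\dots$ successively, and likewise $\omega_{-1},\omega_{-2},\dots$. ∎

**Lemma 7 (exchange).** There is an absolute constant $C>0$ with the following property. Let $(y_i)_{i\in\mathbb Z}$ be a sequence in $G$, and suppose $\phi$ determines $i\mapsto y_i$. Then the label
$$i\mapsto(\phi(i),y_{i-1},y_{i+1})$$
has cost at most $\operatorname{cost}(\phi)+(m+C)d$.

*Proof.* Choose $\omega_i$ by Lemma 6, and put $z_i=y_i+\omega_i$. Define
$$\psi_0(i)=(\phi(i),\ i\bmod2,\ \omega_{i-1},\omega_i,\omega_{i+1}).$$
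This label determines $z_i$. By Lemma 4, its cost is at most $\operatorname{cost}(\phi)+O(d)$.

Represent residues by the integers $0,\dots,M-1$, and let $V=\{0,\dots,M-1\}^2$. Put
$$v_i(u)=\begin{cases}(z_i(u),z_{i+1}(u))&\text{if $i$ is even},\\(z_{i+1}(u),z_i(u))&\text{if $i$ is odd}.\end{cases}$$
Thus the value with even index always comes first. By orthogonality, every $v_i:U\to V$ is a bijection.

For $(x,x')\in V$, let
$$\Delta(x,x')=M+x-x',$$
written with $m+1$ binary digits. We verify these differences by binary search. For $1\le g\le m+1$, let $\psi_g(i)$ consist of $\psi_0(i)$ together with the leading $g$ bits of $\Delta(v_{i-1}(u))$ and of $\Delta(v_i(u))$, for every $u\in U$. We claim that
$$\operatorname{cost}(\psi_{g+1})\le\operatorname{cost}(\psi_g)+d+O(Mm)\qquad(0\le g\le m).\tag{3}$$

Fix $g$. For $v\in V$, let $\theta(v)$ be the $(m+1)$-bit number consisting of the leading $g$ bits of $\Delta(v)$, then a 1, then zeros. Define
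$$\tau_0(x,x')=2(M+x)+1,\qquad \tau_1(x,x')=2\bigl(x'+\theta(x,x')\bigr).$$
These numbers lie in $\{1,\dots,6M\}$ and have different parities. Moreover,
$$\text{bit $g+1$ of $\Delta(v)$ is 1}\iff\Delta(v)\ge\theta(v)\iff\tau_0(v)>\tau_1(v).\tag{4}$$

Apply Lemma 5 to the label $\psi_g$, with $T=6M$ and
$$\alpha_i(u)=\tau_{i\bmod2}(v_i(u)),\qquad \beta_i(u)=\tau_{i\bmod2}(v_{i-1}(u)).$$
We check its assumptions.

*No ties.* The numbers $\alpha_i(u)$ and $\beta_{i+1}(u)$ are $\tau_0(v_i(u))$ and $\tau_1(v_i(u))$ in some order, so they differ.

*Hypothesis 1.* Let $\epsilon=i\bmod2$. Since $v_i$ and $v_{i-1}$ are bijections,
$$|R_i^t|=\bigl|\{v\in V:\tau_\epsilon(v)=t<\tau_{1-\epsilon}(v)\}\bigr|=|P_i^t|.$$
The two numbers $\tau_\epsilon(v)$ and $\Delta(v)$ determine $v$, and $\Delta$ takes fewer than $2M$ values. We may therefore take $h=2M$.

*Hypothesis 2.* For even $i$, both $\alpha_i(u)$ and $\beta_i(u)$ equal $2(M+z_i(u))+1$. For odd $i$, they equal
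$$2\bigl(z_i(u)+\theta(v_i(u))\bigr)\quad\text{and}\quad 2\bigl(z_i(u)+\theta(v_{i-1}(u))\bigr),$$
respectively. The parity of $i$, the vector $z_i$ and these values of $\theta$ are all determined by $\psi_g(i)$.

Lemma 5 now enforces all the sets $R_i^t$ and $P_i^t$ at an extra cost of $d+O(Mm)$. Their unions over $t$ are
$$\{u:\alpha_i(u)<\beta_{i+1}(u)\}\quad\text{and}\quad\{u:\beta_i(u)<\alpha_{i-1}(u)\}.$$
By (4), these two sets and the parity of $i$ determine bit $g+1$ of every $\Delta(v_i(u))$ and every $\Delta(v_{i-1}(u))$. This proves (3).

Summing (3) and using $Mm^2=O(d)$ gives
$$\operatorname{cost}(\psi_{m+1})\le\operatorname{cost}(\phi)+md+O(d).$$
Finally, $\psi_{m+1}(i)$ determines $z_i$ and its differences from both neighbours, hence $z_{i-1}$ and $z_{i+1}$. It also contains $\omega_{i-1}$ and $\omega_{i+1}$, so it determines $y_{i-1}$ and $y_{i+1}$. ∎

### 3.4 Growing De Bruijn windows

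Let $\rho\ge1$. Take a De Bruijn sequence $(\xi_i)_{i\in\mathbb Z}$ of order $2\rho+1$ over $G$. This is a sequence of period $|G|^{2\rho+1}$ in which every word of length $2\rho+1$ starts exactly once per period. Such sequences exist for every finite alphabet and every order [1]. Set
$$L=|G|^{2\rho+1}-1,\qquad \phi_g(i)=(\xi_{i-g},\dots,\xi_{i+g}).$$
The label $\phi_\rho$ is injective on $\{0,\dots,L\}$.

Lemma 4 gives $\operatorname{cost}(\phi_1)\le1+9md\le10md$. For $g\ge1$, apply Lemma 7 to $\phi_g$ and
$$y_i=\xi_{i-g}+\xi_{i+g}.$$
We have
$$\xi_{i+g+1}=y_{i+1}-\xi_{i-g+1},\qquad \xi_{i-g-1}=y_{i-1}-\xi_{i+g-1}.$$
Both subtracted terms occur in $\phi_g(i)$. Hence $(\phi_g(i),y_{i-1},y_{i+1})$ determines $\phi_{g+1}(i)$, and
$$\operatorname{cost}(\phi_{g+1})\le\operatorname{cost}(\phi_g)+(m+C)d.$$
By induction, $\operatorname{cost}(\phi_\rho)\le(\rho+9)(m+C)d$.

Given a large $n$, choose
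$$m=\left\lfloor\tfrac14\log n\right\rfloor,\qquad \rho=\left\lfloor\frac n{(m+C)d}\right\rfloor-9.$$
Then $d\le\sqrt n$ and $\rho\ge1$. Some 2DFA with at most $n$ states enforces $\phi_\rho$, and so accepts exactly the word $W$. The length $L$ of this word satisfies
$$\log(L+1)=(2\rho+1)md\ \ge\ \frac{2nm}{m+C}-19md\ =\ 2n-O(n/\log n).$$
This proves Theorem 1. ∎

## 4. Binary alphabets: proof of Theorem 2

The input will list the successive values of a counter with $m$ digits in base $B$. Conversations compare corresponding digits of consecutive values, and their messages travel along one ring of states shared by all digits. The parameters in this section are independent of those in Section 3.

### 4.1 Digits

Fix $h\ge1$. Define $k$, $\gamma$ and two subsets of $U=\{1,\dots,k\}$ as follows.

- **Deterministic case:** $k=4h$, $\gamma=2$, $U^+=\{1,\dots,2h\}$ and $U^-=U\setminus U^+$.
- **Nondeterministic case:** $k=3h$, $\gamma=3$ and $U^+=U^-=U$.

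Consider all scripts $(R,P)$ of size $h$ with
$$R\subseteq U^+,\qquad P\subseteq U^-,\qquad R\cap P=\varnothing.$$
List them as $\sigma_0<\dots<\sigma_{B-1}$. In the two cases, $B$ equals $\binom{2h}h^2$ and $(3h)!/(h!)^3$, respectively. The largest multinomial coefficient is at least the average one, so in both cases
$$\frac{\gamma^k}{(k+1)^2}\le B\le\gamma^k.\tag{5}$$

### 4.2 Tables

A *record* is a triple $(e,c,c')$ with $e\in\{0,1\}$ and $0\le c,c'<B$. Put $X=2B^2$. Number the records by $x\in\{1,\dots,X\}$ in such a way that $x\equiv e\pmod2$.

Let $m\ge X+3$. Encode record $x$ by the *block*
$$11\,0^x\,1\,0^{m-2-x},$$
which has length $m+1$. In a concatenation of blocks, the factor $11$ occurs exactly at the starts of blocks.

A *table* is a concatenation of $\ell\ge1$ *rows*, each consisting of $m$ blocks, that satisfies two conditions.

- **(T1)** The flag $e$ equals 1 exactly in the first block of each row.
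- **(T2)** Let $Y_j$ and $Z_j$ be the numbers whose base-$B$ digits, least significant first, are the entries $c$ and $c'$ of row $j$, respectively. Then $Y_1=0$, $Z_\ell=B^m-1$, and $Z_j=Y_j+1$ for every $j$.

**Lemma 8.** The set of tables is accepted by a 2DFA with $O(m)$ states.

*Proof.* Intersect four one-way deterministic automata. Each may assume that the preceding checks have succeeded.

1. Check that the input is a nonempty concatenation of words $110^x10^y$ with $1\le x\le X$ and $y\ge1$. This takes $O(X)$ states.
2. Check that each of these words has length $m+1$. This takes $O(m)$ states.
3. Count blocks modulo $m$. Check that their number is divisible by $m$ and that (T1) holds. Reading a flag requires only the parity of $x$, so this takes $O(m)$ states.
4. Check (T2), using the flags to find the rows. Decode each record by counting $x$. Between records, remember only the carry, whether this is the first row, and whether all digits $c'$ read in the current row equal $B-1$. This takes $O(X)$ states.

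Since $X<m$, the total is $O(m)$. ∎

Write $(e_i,c_i,c'_i)$ for the record in block $i$. Call a table *linked* if, for every block $i$ such that block $i+m$ exists, the conversation of $\sigma_{c'_i}$ with $\sigma_{c_{i+m}}$ succeeds.

**Lemma 9.** A linked table exists, and every linked table has at least $B^m-1$ rows.

*Proof.* Take $Y_j=j-1$ and $Z_j=j$ for $1\le j\le B^m-1$. Every required conversation is then between equal scripts, so this table is linked.

In any linked table, Lemma 3 gives $c_{i+m}\le c'_i$. Therefore $Y_{j+1}\le Z_j$, and so $Z_{j+1}\le Z_j+1$. Since $Z_1=1$, we obtain $B^m-1=Z_\ell\le\ell$. ∎

### 4.3 The shared ring

**Lemma 10.** There is an automaton with $km+O(kX^2)$ states that accepts a table if and only if it is linked. It is a 2DFA in the deterministic case and a 2NFA in the nondeterministic case.

*Proof.* Only the behaviour on tables matters.

*The ring.* The *ring states* are the pairs $(u,t)$ with $u\in U$ and $0\le t\le m$. They are the accepting states, so the automaton accepts exactly when it reaches $\dashv$ in a ring state. For $0<t<m$, on either input letter, state $(u,t)$ has these transitions:

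- if $u\in U^+$, move right into $(u,t+1)$;
- if $u\in U^-$, move left into $(u,t-1)$.

In the deterministic case exactly one of them applies. All other transitions will be deterministic in both cases.

To *launch $u$ to the right* means to move right into $(u,1)$. To *launch $u$ to the left* means to move left into $(u,m-1)$.

*Inspection.* An *inspection* determines whether the current cell starts a block and, if so, which record the block holds. It reads at most $X+3$ symbols to match $110^x1$, and then returns to the original cell. It needs to remember only its displacement and its answer, so it uses $O(X^2)$ states. Each state that calls for an inspection has its own copy of this routine.

*Control.* The automaton processes the blocks in order, starting with the first.

- To process a block, inspect it from its first cell. Launch to the right the opening message of its script $\sigma_{c'}$.
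- In state $(u,m)$, inspect the current cell. If it does not start a block, launch $u$ to the right again. If it does, act as the right party receiving $u$, using that block's script $\sigma_c$. Either reject or launch the reply to the left.
- In state $(u,0)$, inspect the current cell. If it does not start a block, launch $u$ to the left again. If it does, act as the left party receiving $u$, using that block's script $\sigma_{c'}$. Either reject, launch the next message to the right, or, on success, walk to the next block and process it.

Walking to the next block takes $O(1)$ states, and there are $2k+1$ copies of the inspection routine. This gives the stated size.

*Correctness.* Suppose the automaton begins processing block $i$, whose first cell is at position $\pi$. Until the left party declares success, the following invariant holds:

> In state $(u,t)$, the head is at position $\pi+gm+t$ for some $0\le g\le m$.

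To see this, note that blocks have length $m+1$, which is coprime to $m$. Among the positions $\pi+gm$ with $0\le g\le m+1$, only $\pi$ and $\pi^*=\pi+m(m+1)$ can start a block. Position $\pi$ starts block $i$. If $\pi^*$ lies within the input, it starts block $i+m$.

Hence, under the invariant, state $(u,0)$ finds the start of a block exactly at $\pi$, and state $(u,m)$ finds one exactly at $\pi^*$. Launches from these two positions point into the interval between them. Any other relaunch changes $g$ by one and keeps it in $\{0,\dots,m\}$. Ring moves leave $g$ unchanged. This proves the invariant. It also shows that the left party is always block $i$ and the right party is always block $i+m$.

Suppose block $i+m$ exists. By the invariant, no ring state reaches $\dashv$ while block $i$ is being processed. Each message can reach the other party by moving straight, because all our scripts satisfy $R\subseteq U^+$ and $P\subseteq U^-$. In the nondeterministic case a message may instead return to its sender. The sender then rejects it, because its script satisfies $R\cap P=\varnothing$. Thus the automaton can proceed to block $i+1$ if and only if the conversation of $\sigma_{c'_i}$ with $\sigma_{c_{i+m}}$ succeeds.

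If block $i+m$ does not exist, the opening message can move straight to $\dashv$, and the automaton accepts. It therefore accepts exactly when all the required conversations succeed. ∎

### 4.4 Choice of parameters

Intersect the automata of Lemmas 8 and 10. For an absolute constant $C'$, the result has at most
$$(k+C')m+C'kB^4$$
states. By Lemma 9, its language is nonempty and its shortest word has length at least $(B^m-1)m(m+1)\ge B^m$.

Given a large $n$, take $h=\lfloor(\log n)/64\rfloor$. Then $k=\Theta(\log n)$ and $B\le4^k\le n^{1/8}$. Set
$$m=\left\lfloor\frac{n-C'kB^4}{k+C'}\right\rfloor.$$
The automaton has at most $n$ states. Also $m=\Theta(n/\log n)$, so $m\ge X+3$ for large $n$, and $km=n-O(n/\log n)$. By (5),
$$\log B^m\ \ge\ km\log\gamma-2m\log(k+1)\ =\ n\log\gamma-O\!\left(\frac{n\log\log n}{\log n}\right).$$
The cases $\gamma=2$ and $\gamma=3$ prove Theorem 2. ∎

## 5. Matching upper bounds

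The deterministic bound below follows from [3]. I recall that Geffert and Okhotin have also obtained a simulation with base 3 for 2NFAs over small alphabets, so I claim neither upper bound as new. The proof is included for completeness.

**Proposition 11.** $D_s(n)\le s\,2^n$ and $N_s(n)\le s\,3^n$.

*Proof.* Let $w$ be a shortest accepted word. Fix an accepting computation that repeats no configuration. For $1\le i\le|w|$ and a state $q$, define
$$\varepsilon_i(q)=\#\{\text{steps entering $(i,q)$ from position $i-1$}\}-\#\{\text{steps leaving $(i,q)$ for position $i-1$}\}.$$
This number lies in $\{-1,0,1\}$. The configuration $(i,q)$ is entered as often as it is left. So $\varepsilon_i(q)$ also equals the number of steps leaving it for position $i+1$, minus the number entering it from position $i+1$.

Suppose $i<j$, $w_i=w_j$ and $\varepsilon_i=\varepsilon_j$. Keep the steps whose two positions are both at most $i$, and those whose two positions are both at least $j$. Identify positions $i$ and $j$. The retained steps are legal on the shorter word $w_1\cdots w_iw_{j+1}\cdots w_{|w|}$.

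In the resulting directed graph, the initial configuration has one more outgoing edge than incoming edges, and the accepting configuration has one more incoming edge than outgoing edges. Every other vertex is balanced. Hence there is a path from the initial configuration to the accepting one, which contradicts the minimality of $w$.

The pairs $(w_i,\varepsilon_i)$ are therefore distinct, and $|w|\le s3^n$.

Now suppose the automaton is deterministic. If $q$ moves right on the letter $w_i$, then $\varepsilon_i(q)\in\{0,1\}$. Otherwise $\varepsilon_i(q)\in\{-1,0\}$. Each letter thus admits at most $2^n$ vectors, and $|w|\le s2^n$. ∎

The Corollary follows from Theorems 1 and 2, Proposition 11 and (1). The same bounds show that the rates 2 and 3 persist for all alphabet sizes $2\le s\le2^{o(n)}$. In particular, an exponentially large alphabet is necessary in Theorem 1. The exact subexponential factors remain open.

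## References

1. T. van Aardenne-Ehrenfest and N. G. de Bruijn. Circuits and trees in oriented linear graphs. *Simon Stevin* 28 (1951), 203–217.
2. E. Dobronravov, N. Dobronravov and A. Okhotin. On the length of shortest strings accepted by two-way finite automata. *Fundamenta Informaticae* 180 (2021). doi:10.3233/FI-2021-2044.
3. V. Geffert and A. Okhotin. One-way simulation of two-way finite automata over small alphabets. *NCMA 2013*, 151–162.
4. C. Kapoutsis. Removing bidirectionality from nondeterministic finite automata. *MFCS 2005*, LNCS 3618, 544–555.
5. D. Kozen. Lower bounds for natural proof systems. *FOCS 1977*, 254–266.
6. S. Krymski and A. Okhotin. Longer shortest strings in two-way finite automata. *DCFS 2020*.
7. O. Martynova and A. Okhotin. The maximum length of shortest accepted strings for direction-determinate two-way finite automata. arXiv:2210.00235 (2022).
8. V. Vorel. Subset synchronization and careful synchronization of binary finite automata. arXiv:1403.3972 (2014).
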